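\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Ncal}{{\mathcal N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of Larsson's theorem on Langevin dynamics along real-analytic zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
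\maketitle

\begin{abstract}
For a nonnegative real-analytic potential $V$, Larsson showed that the rescaled Dirichlet forms of the diffusion $dX_t = -\beta \nabla V(X_t) dt + \sqrt{2}\, dB_t$ have one large-$\beta$ limit for each singularity type in the zero set of $V$, and that each limit closes to a strongly local regular Dirichlet form.
We give a short proof of the full result, including the formula for the limit measures.
The Laplace asymptotics reduce to a one-dimensional integral.
Closability is checked on the resolution of singularities, where the limit measure is explicit.
Regularity follows from the $C^1$ Whitney extension theorem.
\end{abstract}

\section{Introduction and main results}

Fix a real-analytic potential $V \colon \R^d \to [0,\infty)$ that vanishes somewhere but not everywhere.
For $\beta > 0$, the Langevin diffusion
\[
dX_t = -\beta \nabla V(X_t)\, dt + \sqrt{2}\, dB_t
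\]
is reversible with respect to $e^{-\beta V} dx$ and has Dirichlet form
\[
\Ecal_\beta(f,g) = \int_{\R^d} \nabla f \cdot \nabla g \, e^{-\beta V} dx.
\]
By letting $\beta \to \infty$ in these forms, \citet{Larsson} identified a candidate for the limiting motion along $V^{-1}(0)$.
Our aim is to give a simpler proof of that result.

A small example shows what to expect.
If $V(x) = x_1^{2k_1} x_2^{2k_2}$ on $\R^2$ and $\lambda = 1/(2k_1)$, then for $x_2 \ne 0$,
\begin{equation} \label{eq:example}
\beta^\lambda \int_\R e^{-\beta V(x)} dx_1 = \frac{\Gamma(\lambda)}{k_1} |x_2|^{-k_2/k_1},
\end{equation}
and the mass concentrates at $x_1 = 0$ as $\beta$ grows.
One thus obtains a weight on the $x_2$-axis.
If $k_1 \ne k_2$, the other axis requires a different power of $\beta$.
In general, the zero set must therefore be divided according to the normalization needed near each point.

Let $D \subset \R^d$ be a bounded open subanalytic set such that $Z = D \cap V^{-1}(0)$ is nonempty.
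Each point of $Z$ has a \emph{singularity type} $(\lambda,m)$, made up of its local learning coefficient $\lambda > 0$ and its multiplicity $m \ge 1$; see Definition~\ref{def:type}.
The corresponding normalization is
\[
c_\beta = \beta^\lambda (\log \beta)^{1-m}.
\]
A type $(\lambda',m')$ is \emph{deeper} than $(\lambda,m)$ if $\lambda' < \lambda$, or if $\lambda' = \lambda$ and $m' > m$.
We write $Z_{\lambda,m}$ for the set of points of type $(\lambda,m)$, and $D_{\lambda,m}$ for $D$ with all points of deeper type removed.
The next statement contains Theorems~1.1 and~4.1 of \citet{Larsson}.
The remaining main result of that paper, a formula for the limit measure, is Theorem~\ref{thm:laplace} below.

\begin{theorem} \label{thm:main}
There is a finite subanalytic Whitney stratification of $Z$, satisfying the frontier condition, such that for every singularity type $(\lambda,m)$ the set $Z_{\lambda,m}$ is a union of strata and the following holds.
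Let $T_x$ be the tangent space at $x$ of the stratum through $x$, and put
\[
\Dcal_{\lambda,m} = \{ f \in C^1_c(D_{\lambda,m}) \colon \nabla f(x) \in T_x \text{ for all } x \in Z_{\lambda,m} \}.
\]
There is a Radon measure $\mu_{\lambda,m}$ with full support on $Z_{\lambda,m}$ such that
\begin{equation} \label{eq:main}
\lim_{\beta \to \infty} c_\beta \Ecal_\beta(f,g) = \Ecal_{\lambda,m}(f,g) := \int_{Z_{\lambda,m}} \nabla f \cdot \nabla g \, d\mu_{\lambda,m}, \quad f,g \in \Dcal_{\lambda,m}.
\end{equation}
Moreover, $(\Ecal_{\lambda,m},\Dcal_{\lambda,m})$ is a well-defined closable form on $L^2(Z_{\lambda,m},\mu_{\lambda,m})$ whose closure is a strongly local regular Dirichlet form.
\end{theorem}

The proof uses a resolution of singularities $\pi$, which turns $V$ into a monomial in local coordinates.
It has three steps.

First, we integrate out the most singular coordinates, as in \eqref{eq:example}.
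Their contribution is an explicit one-dimensional integral, and a scaling argument shows that it concentrates at the origin.
This gives $\mu_{\lambda,m} = \pi_* \rho_{\lambda,m}$ for an explicit density $\rho_{\lambda,m}$ on a manifold $E_{\lambda,m}$.

Second, we check closability on $E_{\lambda,m}$.
If $f_n \to 0$ and $\nabla f_n \to F$ in $L^2(\mu_{\lambda,m})$, the chain rule for $f_n \circ \pi$ shows that $F$ is orthogonal to the image under $d\pi$ of the tangent spaces of $E_{\lambda,m}$.
For a suitable stratification this image is almost everywhere $T_x$, which contains $F(x)$.
Hence $F = 0$.

Third, we show that $\Dcal_{\lambda,m}$ is dense.
Working upward in dimension, we realize the unwanted normal part of a gradient as $\nabla u$ for a function $u$ that vanishes on the strata concerned.
Subtracting $\delta \sin(u/\delta)$ removes that normal part and changes the function by at most $\delta$.

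Section~\ref{sec:earlier} compares this with earlier arguments.
Section~\ref{sec:types} fixes the resolution and the stratification.
The first step is carried out in Section~\ref{sec:laplace}, and the other two in Section~\ref{sec:forms}.
Appendix~\ref{app:strat} states the classical results on stratification and extension that we quote, and Appendix~\ref{app:dirichlet} recalls the terminology of Dirichlet forms.
On a manifold, ``almost everywhere'' refers to Lebesgue measure in charts, with the unit mass as Lebesgue measure on $\R^0$.

\subsection{Relation to earlier work} \label{sec:earlier}

The problem originates in the singular learning theory of \citet{WatanabeBook} and in the study of stochastic gradient descent near a manifold of minimizers by \citet{LWA}.
To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that of \citet{Larsson}.
From it we keep the setup, the manifold $E_{\lambda,m}$, the formula for $\rho_{\lambda,m}$, and the idea of considering the maximal rank of $\pi$ on each connected component.
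None of its lemmas are assumed.

That proof obtains the Laplace asymptotics from meromorphically continued zeta functions, Laurent expansions of distributions, and a contour shift, in the tradition of \citet{AGV}.
A chartwise limit measure of the same form appears in \citet[Appendix]{WatanabeLimit}.
The logarithmic substitution that we use instead is not new.
\citet[Section~2]{BPP} apply it to monomial Laplace integrals and arrive at the integral in \eqref{eq:mass}, and \citet{BJ} use logarithmic coordinates to find limits of degenerating volume forms.

For closability, \citet{Larsson} computes the density of $\mu_{\lambda,m}$ on each stratum by the coarea formula, bounds the resulting fiber integrals from below, and refines the stratification, using regular and singular loci of subanalytic sets, until Hamza's condition holds.
We never need this density.
Our argument combines the standard proof of closability for weights that are locally bounded below \citep{AR} with the principle that closability passes to image measures \citep[Chapter~V]{BH}.
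What makes the principle applicable here is the identity of tangent spaces in Lemma~\ref{lem:tangent}.

For regularity, \citet{Larsson} invokes the approximation theorem of \citet{DL}, whose proof requires estimates on tubular neighborhoods that shrink near the frontier of each stratum.
Lemma~\ref{lem:approx} proves the part of that theorem needed here.
The induction over strata and the use of Whitney's condition~(a) are theirs; we replace the tubular neighborhood construction by the correction $\delta \sin(u/\delta)$.

Three comments on the scope of the paper are in order.

\begin{itemize}
\item Like the original proof, ours takes resolution of singularities and the Whitney stratification of subanalytic sets as given. They are already used to define $(\lambda,m)$ and $\Dcal_{\lambda,m}$. Everything else we use is textbook real analysis, including Sard's theorem and the $C^1$ extension theorem.

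\item The stratification does have to be chosen. Remark~\ref{rem:counterexample} gives a Whitney stratification for which closability fails.

\item As in \citet{Larsson}, the convergence is that of the forms on test functions. We make no claim about weak convergence of the diffusions.
\end{itemize}

\section{Singularity types and the zero set} \label{sec:types}

We use the theorem of \citet{Hironaka64} in the following standard form; see \citet{Atiyah}, \citet[Theorem~1.10]{BM97}, and \citet[Chapter~2]{WatanabeBook}.

\begin{theorem}[Resolution of singularities]
There are an open set $W \supset \overline D$, a real-analytic manifold $M$ of dimension $d$, a proper real-analytic map $\pi \colon M \to W$, and finitely many closed real-analytic submanifolds $E_\alpha \subset M$ of codimension one, each with integers $k_\alpha \ge 1$ and $h_\alpha \ge 0$, with these properties.
\begin{itemize}
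\item The zero set of $V \circ \pi$ is $\bigcup_\alpha E_\alpha$, and $\pi$ maps its complement diffeomorphically onto $W \setminus V^{-1}(0)$.
\item Every point of $\bigcup_\alpha E_\alpha$ lies in a \emph{monomializing chart}. In such a chart, the $E_\alpha$ that meet it are distinct coordinate hyperplanes, and
\[
V \circ \pi(y) = \prod_{i=1}^d y_i^{2k_i}, \qquad |\det d\pi(y)| = b(y) \prod_{i=1}^d |y_i|^{h_i}
\]
with $b > 0$ real-analytic. Here $(k_i,h_i) = (k_\alpha,h_\alpha)$ if $\{y_i = 0\}$ represents $E_\alpha$, and $(k_i,h_i) = (0,0)$ for the remaining $i$.
\end{itemize}
\end{theorem}

Put $\lambda_\alpha = (h_\alpha+1)/(2k_\alpha)$.
For a nonempty set $A$ of indices let $E_A = \bigcap_{\alpha \in A} E_\alpha$.
The charts show that $E_A$ is empty or a closed real-analytic submanifold of codimension $|A|$.

\begin{definition} \label{def:type}
The \emph{singularity type} of $x \in Z$ is the pair
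\begin{align*}
\lambda(x) &= \min\{\lambda_\alpha \colon x \in \pi(E_\alpha)\}, \\
m(x) &= \max\{|A| \colon x \in \pi(E_A) \text{ and } \lambda_\alpha = \lambda(x) \text{ for all } \alpha \in A\}.
\end{align*}
\end{definition}

Fix a type $(\lambda,m)$, and call $\alpha$ and $E_\alpha$ \emph{critical} if $\lambda_\alpha = \lambda$.
Let $C \subset M$ be the closed set of points that lie on some $E_\alpha$ with $\lambda_\alpha < \lambda$ or on more than $m$ critical $E_\alpha$.
By Definition~\ref{def:type}, the points of deeper type are those of $D \cap \pi(C)$.
Proper maps are closed, so $D_{\lambda,m} = D \setminus \pi(C)$ is open.
Set
\[
M_{\lambda,m} = \pi^{-1}(D_{\lambda,m}), \qquad E_{\lambda,m} = M_{\lambda,m} \cap \bigcup_A E_A,
\]
where $A$ runs over the sets of $m$ critical indices.
Since $M_{\lambda,m}$ avoids $C$, these $E_A$ are disjoint there, and $E_{\lambda,m}$ is a closed submanifold of $M_{\lambda,m}$ of codimension $m$.
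Definition~\ref{def:type} also gives
\begin{equation} \label{eq:image}
Z_{\lambda,m} = \pi(E_{\lambda,m}).
\end{equation}
As $\pi \colon M_{\lambda,m} \to D_{\lambda,m}$ is proper, $Z_{\lambda,m}$ is closed in $D_{\lambda,m}$, and hence locally compact.

Next we choose the stratification.
Let $\Ncal$ consist of those connected components of the manifolds $E_A$, for all nonempty $A$, that meet the compact set $\pi^{-1}(\overline D)$.
This is a finite family of closed real-analytic submanifolds of $M$.
For $N \in \Ncal$ the image $\pi(N)$ is subanalytic in $W$, and since $\overline D \subset W$, the set $D \cap \pi(N)$ is subanalytic in $\R^d$.
These sets have union $Z$.
Theorem~\ref{thm:strat} therefore provides a finite subanalytic Whitney stratification of $Z$, satisfying the frontier condition, such that
\begin{equation} \label{eq:compatible}
D \cap \pi(N) \text{ is a union of strata for every } N \in \Ncal.
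\end{equation}
We fix any such stratification.
The type of a point depends only on which of the sets $\pi(N)$ contain it, so each $Z_{\lambda,m}$ is a union of strata.

\section{Laplace asymptotics} \label{sec:laplace}

This section proves Theorem~3.1 of \citet{Larsson}, which reads as follows.

\begin{theorem} \label{thm:laplace}
There is a Radon measure $\rho_{\lambda,m}$ on $E_{\lambda,m}$ such that $\mu_{\lambda,m} = \pi_* \rho_{\lambda,m}$ is a Radon measure with full support on $Z_{\lambda,m}$ and
\begin{equation} \label{eq:laplace}
\lim_{\beta \to \infty} c_\beta \int_D f e^{-\beta V} dx = \int_{Z_{\lambda,m}} f \, d\mu_{\lambda,m}, \quad f \in C_c(D_{\lambda,m}).
\end{equation}
In any monomializing chart, if $I$ indexes $m$ critical hyperplanes, then on $E_{\lambda,m} \cap \{y_I = 0\}$ one has
\begin{equation} \label{eq:rho}
\rho_{\lambda,m} = \frac{\Gamma(\lambda)}{(m-1)! \prod_{i \in I} k_i} \, b(0_I,y_{-I}) \prod_{i \notin I} |y_i|^{h_i - 2k_i \lambda} \, dy_{-I}.
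\end{equation}
\end{theorem}

The critical coordinates are handled by the following lemma.
We write $G(u) = u^\lambda e^{-u}$.

\begin{lemma} \label{lem:dirac}
Let $j \ge 1$ and $k_1,\ldots,k_j > 0$.
For $t > 0$ consider the measure
\[
\gamma_t(dy) = G\big(t\, |y_1|^{2k_1} \cdots |y_j|^{2k_j}\big) \frac{dy}{|y_1 \cdots y_j|} \quad \text{on } [-1,1]^j.
\]
Its total mass $\Phi(t)$ is finite and increasing in $t$, and as $t \to \infty$,
\[
(\log t)^{1-j} \gamma_t \to \kappa \, \delta_0 \text{ weakly}, \qquad \kappa = \frac{\Gamma(\lambda)}{(j-1)! \, k_1 \cdots k_j}.
\]
\end{lemma}

\begin{proof}
The map $s_i = -2k_i \log|y_i|$ sends $dy_i/|y_i|$ on $[-1,1]$ to $ds_i/k_i$ on $[0,\infty)$.
The sum $s = s_1 + \cdots + s_j$ sends Lebesgue measure on $[0,\infty)^j$ to $s^{j-1} ds/(j-1)!$.
Substituting $u = te^{-s}$, we get
\begin{equation} \label{eq:mass}
\Phi(t) = \frac{1}{(j-1)! \, k_1 \cdots k_j} \int_0^t u^{\lambda-1} e^{-u} (\log t - \log u)^{j-1} du.
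\end{equation}
This is finite and increasing.
For $t \ge e$ we have $\log t - \log u \le (1 + |\log u|) \log t$, so $\Phi(t) \sim \kappa (\log t)^{j-1}$ by dominated convergence.
For $0 < a < 1$, scaling gives
\[
\gamma_t([-a,a]^j) = \Phi\big(a^{2(k_1 + \cdots + k_j)} t\big) \sim \Phi(t).
\]
Thus every neighborhood of the origin carries asymptotically all of the mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Let $\nu_\beta$ be the measure on $M_{\lambda,m}$ given in coordinates by $c_\beta e^{-\beta V \circ \pi} |\det d\pi| \, dy$.
We compute its vague limit near a point $p \in M_{\lambda,m}$.
If $V(\pi(p)) > 0$, the limit is zero.
Otherwise take any monomializing chart around $p$, let $I$ index the critical hyperplanes through $p$, and put
\[
j = |I|, \qquad z = y_{-I}, \qquad w(z) = \prod_{i \notin I} y_i^{2k_i}, \qquad \omega(z) = \prod_{i \notin I} |y_i|^{h_i - 2k_i\lambda}.
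\]
Since $p \notin C$, we have $j \le m$, and each $i \notin I$ satisfies $y_i(p) \ne 0$ or $h_i - 2k_i \lambda > -1$.
We can therefore choose an open box $(-a,a)^j \times P$ around $p$ in $M_{\lambda,m}$, with $a < 1$, such that $\omega$ is integrable and $w$ is bounded on $P$.
Let $\varphi$ be continuous with compact support in this box.
Using $\beta^\lambda e^{-\beta V} = G(\beta V) V^{-\lambda}$ and $h_i - 2k_i\lambda = -1$ for $i \in I$, we find
\[
\int \varphi \, d\nu_\beta = \int_P \bigg[ (\log \beta)^{1-m} \int (\varphi b)(y_I,z) \, \gamma_{\beta w(z)}(dy_I) \bigg] \omega(z) \, dz.
\]
Here $\gamma$ is formed with $(k_i)_{i \in I}$, and we ignore the nullset $\{w = 0\}$.

If $j = 0$, the inner integral stands for $(\varphi b)(z) G(\beta w(z))$, so the bracket is uniformly bounded and tends to zero.
If $j \ge 1$, the bracket is at most $\|\varphi b\|_\infty (\log\beta)^{1-m} \Phi(\beta \sup_P w)$ in absolute value, which stays bounded because $j \le m$.
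By Lemma~\ref{lem:dirac} and $\log(\beta w(z)) \sim \log \beta$, it tends to zero if $j < m$ and to $\kappa \, (\varphi b)(0_I,z)$ if $j = m$.
Now $j = m$ exactly when $p \in E_{\lambda,m}$.
By dominated convergence, $\nu_\beta$ converges vaguely near $p$, to \eqref{eq:rho} if $p \in E_{\lambda,m}$ and to zero otherwise.

Vague limits are unique, so these local limits agree on overlaps, whichever charts were used.
They define a Radon measure $\rho_{\lambda,m}$ carried by $E_{\lambda,m}$, and a partition of unity shows that $\nu_\beta \to \rho_{\lambda,m}$ vaguely on $M_{\lambda,m}$.
If $f \in C_c(D_{\lambda,m})$, then $f \circ \pi \in C_c(M_{\lambda,m})$ by properness, and $c_\beta \int f e^{-\beta V} dx = \int f \circ \pi \, d\nu_\beta$ because $\pi$ is a diffeomorphism outside nullsets.
Hence $\mu_{\lambda,m}$ is Radon and \eqref{eq:laplace} holds.
Full support follows from \eqref{eq:image}, since the density \eqref{eq:rho} is positive almost everywhere.
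\end{proof}

\section{The limiting Dirichlet forms} \label{sec:forms}

Applying Theorem~\ref{thm:laplace} to $\nabla f \cdot \nabla g$ gives \eqref{eq:main}.
Theorem~\ref{thm:main} is thus reduced to the following result.

\begin{theorem} \label{thm:forms}
For the stratification fixed in \eqref{eq:compatible}, the form $(\Ecal_{\lambda,m},\Dcal_{\lambda,m})$ is well defined and closable on $L^2(Z_{\lambda,m},\mu_{\lambda,m})$. Its closure is a strongly local regular Dirichlet form.
\end{theorem}

In this section we write $E$, $\rho$, $\mu$, $\Dcal$ without the subscript $(\lambda,m)$.
The choice \eqref{eq:compatible} enters through the next lemma.

\begin{lemma} \label{lem:tangent}
For almost every $p \in E$ one has $d\pi_p(T_p E) = T_{\pi(p)}$.
\end{lemma}

\begin{proof}
The manifold $E$ is a finite union of relatively open sets $N \cap M_{\lambda,m}$ with $N \in \Ncal$.
Fix such an $N$, let $\sigma = \pi|_N$, and let $r$ be the maximal rank of $d\sigma$.
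By \eqref{eq:compatible}, it suffices to show for each stratum $S \subset \sigma(N)$ that $\im d\sigma_p = T_{\sigma(p)} S$ for almost every $p \in \sigma^{-1}(S)$.
This follows from three facts.

First, $\dim \im d\sigma_p = r$ almost everywhere, because $\sigma$ is real-analytic and $N$ is connected.

Second, $\dim S \le r$.
Indeed, let $\ell$ be the orthogonal projection onto a tangent space of $S$.
The image of $\ell \circ \sigma$ contains $\ell(S)$, which has interior points in that space.
By Sard's theorem, $\ell \circ \sigma$ has rank $\dim S$ somewhere.

Third, $\im d\sigma_p \subset T_{\sigma(p)} S$ for almost every $p \in \sigma^{-1}(S)$.
To see this, cover $S$ by countably many open sets in each of which it is the zero set of a submersion $(g_1,\ldots,g_{d - \dim S})$.
The functions $u = g_i \circ \sigma$ vanish on $\sigma^{-1}(S)$.
So do their differentials, outside the sets $\{u = 0, \, du \ne 0\}$, and these sets are hypersurfaces and hence null.
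\end{proof}

Let $\Gcal$ be the closure of the linear space $\{(f,\nabla f) \colon f \in \Dcal\}$ in $L^2(\mu) \times L^2(\mu;\R^d)$.
The following lemma will give both closability and strong locality.

\begin{lemma} \label{lem:local}
If $(f,F) \in \Gcal$ and $f$ is $\mu$-a.e.\ constant on a relatively open set $O \subset Z_{\lambda,m}$, then $F = 0$ $\mu$-a.e.\ on $O$.
\end{lemma}

\begin{proof}
Take $f_n \in \Dcal$ with $(f_n,\nabla f_n) \to (f,F)$.
A subsequence converges $\mu$-a.e., so $F(x) \in T_x$ for $\mu$-a.e.\ $x$.
Write $\sigma = \pi|_E$.
By \eqref{eq:rho}, the open set $\sigma^{-1}(O)$ is, up to a $\rho$-nullset, a countable union of coordinate balls $B$ on each of which the density of $\rho$ is bounded away from zero.
Since $\mu = \sigma_* \rho$, on such a ball we have
\[
f_n \circ \sigma \to \text{constant}, \qquad
\partial_i (f_n \circ \sigma) = (\nabla f_n \circ \sigma) \cdot \partial_i \sigma \to (F \circ \sigma) \cdot \partial_i \sigma
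\]
in $L^2_{\rm loc}(B)$ with respect to Lebesgue measure.
The first limit implies that $\partial_i(f_n \circ \sigma) \to 0$ in the sense of distributions, so the second limit is zero.
Thus, for almost every $p \in B$, the vector $F(\sigma(p))$ is orthogonal to $\im d\sigma_p$ and lies in $T_{\sigma(p)}$.
By Lemma~\ref{lem:tangent} it vanishes.
Hence $F \circ \sigma = 0$ $\rho$-a.e.\ on $\sigma^{-1}(O)$, which is the claim.
\end{proof}

The last ingredient is a supply of functions in $\Dcal$.

\begin{lemma} \label{lem:approx}
Let $U \subset D_{\lambda,m}$ be open. Every $f \in C^1_c(U)$ is a uniform limit of functions in $\Dcal \cap C^1_c(U)$.
\end{lemma}

\begin{proof}
Let $Y_s$ be the union of the strata in $Z_{\lambda,m}$ of dimension at most $s$, so that $Y_{-1} = \emptyset$ and $Y_d = Z_{\lambda,m}$.
By property~(F) of Theorem~\ref{thm:strat}, $Y_s$ is closed in $Z_{\lambda,m}$, and hence in $D_{\lambda,m}$.
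By induction it suffices to assume that $\nabla f(x) \in T_x$ on $Y_{s-1}$ and to find, for any $\delta > 0$, a function $g \in C^1_c(U)$ with $|g - f| \le \delta$ and $\nabla g(x) \in T_x$ on $Y_s$.

For $x \in Y_s$, let $v(x)$ be the component of $\nabla f(x)$ orthogonal to $T_x$.
We claim that for each $a \in Y_s$,
\begin{equation} \label{eq:jet}
v(x) \to v(a) \quad \text{and} \quad v(x) \cdot (x'-x) = o(|x'-x|) \quad \text{as } x,x' \to a \text{ in } Y_s.
\end{equation}
If $a \notin Y_{s-1}$, then by~(F) the set $Y_s$ coincides near $a$ with a single stratum.
On a submanifold the tangent spaces vary continuously and $\dist(x'-x,T_x) = o(|x'-x|)$, so \eqref{eq:jet} holds.
If $a \in Y_{s-1}$, then $\nabla f(a) \in T_a$ and $v(a) = 0$, and Whitney's condition~(a) gives
\[
|v(x)| \le |\nabla f(x) - \nabla f(a)| + \dist(\nabla f(a), T_x) \to 0.
\]
This implies both parts of \eqref{eq:jet}.

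Choose $\chi \in C^1_c(U)$ with $0 \le \chi \le 1$ and $\chi = 1$ on $\supp f$.
By \eqref{eq:jet} and Theorem~\ref{thm:extension}, there is $u \in C^1(\R^d)$ with $u = 0$ and $\nabla u = v$ on the compact set $K = Y_s \cap \supp \chi$.
Put
\[
g = f - \delta \chi \sin(u/\delta).
\]
Then $g \in C^1_c(U)$ and $|g - f| \le \delta$.
On $K$ we have $\nabla g = \nabla f - \chi v = \nabla f - v$, which lies in $T_x$.
On $Y_s \setminus K$ we have $\nabla g = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
\textit{Closability.}
By Lemma~\ref{lem:local} with $O = Z_{\lambda,m}$, if $(0,F) \in \Gcal$ then $F = 0$.
Thus $\Gcal$ is the graph of a closed operator, still denoted by $\nabla$, on a domain $\Fcal \subset L^2(\mu)$.
It follows that $\Ecal_{\lambda,m}$ is well defined on $\mu$-equivalence classes and closable, with closure $\int \nabla f \cdot \nabla g \, d\mu$ on $\Fcal$.

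\textit{Strong locality.}
Let $f,g \in \Fcal$, with $f$ constant on an open neighborhood of $\supp g$.
By Lemma~\ref{lem:local}, $\nabla f$ vanishes on that neighborhood and $\nabla g$ vanishes off $\supp g$.
Hence $\nabla f \cdot \nabla g = 0$ $\mu$-a.e.

\textit{Markov property.}
Let $\phi(t) = (0 \vee t) \wedge 1$, and choose $\phi_n \in C^1(\R)$ with $\phi_n(0) = 0$, $|\phi_n'| \le 1$, and $\phi_n \to \phi$ pointwise.
Given $f \in \Fcal$, take $f_n \in \Dcal$ with $(f_n,\nabla f_n) \to (f,\nabla f)$.
By the chain rule, $g_n = \phi_n \circ f_n$ lies in $\Dcal$ and $|\nabla g_n| \le |\nabla f_n|$.
Moreover $g_n \to \phi \circ f$ in $L^2(\mu)$, and $\nabla g_n$ converges weakly along a subsequence.
The closed subspace $\Gcal$ is weakly closed, so $\phi \circ f \in \Fcal$ and $\|\nabla(\phi \circ f)\|_{L^2(\mu)} \le \|\nabla f\|_{L^2(\mu)}$.

\textit{Density and regularity.}
Any $\varphi \in C_c(Z_{\lambda,m})$ extends to an element of $C_c(U)$ for some open $U$ with compact closure in $D_{\lambda,m}$.
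By mollification and Lemma~\ref{lem:approx}, the extension is a uniform limit of functions in $\Dcal$ supported in $U$.
These converge in $L^2(\mu)$ too, since $\mu(U \cap Z_{\lambda,m}) < \infty$.
The restrictions to $Z_{\lambda,m}$ of functions in $\Dcal$ thus form a subspace of $\Fcal \cap C_c(Z_{\lambda,m})$ that is dense in $C_c(Z_{\lambda,m})$ and in $L^2(\mu)$.
It is dense in $\Fcal$ by the definition of $\Gcal$.
This proves Theorem~\ref{thm:forms}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark} \label{rem:counterexample}
The following example, which is not needed above, shows that Theorem~\ref{thm:main} does not hold for every Whitney stratification.
Let $D$ be the unit ball in $\R^6$, write $x = (x_1,x')$ and $r = |x|$, and take
\[
V(x) = x_1^2 \big( (x_1^2 - |x'|^2)^2 + r^6 \big)^2 = x_1^2 \, r^8 (q^2 + r^2)^2, \qquad q = 2x_1^2/r^2 - 1.
\]
Then $Z = D \cap \{x_1 = 0\}$.
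Where $|x_1| \le r/2$ we have $V \ge x_1^2 |x'|^8/16$, so this region contributes $O(\beta^{-1/2})$ to $\int_D e^{-\beta V} dx$, as $|x'|^{-4}$ is locally integrable on $\R^5$.
Where $|x_1| > r/2$, the angular variable $q$ has a bounded density, and with $q = rt$ the contribution is at most a constant times
\[
\int_\R \int_0^\infty e^{-\beta r^{14} (1+t^2)^2/4} \, r^6 \, dr \, dt = O(\beta^{-1/2}).
\]
Since also $V \le 4x_1^2$ on $D$, the integral of $e^{-\beta V}$ over any small ball centered in $Z$ has exact order $\beta^{-1/2}$.
By Theorem~\ref{thm:laplace}, all points of $Z$ have type $(1/2,1)$.
The set $\{|q| \le r \le \beta^{-1/14}\}$ shrinks to the origin and has volume of order $\beta^{-1/2}$, and $\beta V \le 4$ on it.
Hence $\mu(\{0\}) > 0$.
Now take $Z$ itself as the only stratum, and let $\psi \in C^1_c(D)$ be even in $x_1$ with $\nabla \psi(0) \ne 0$.
The functions $f_n(x) = \psi(nx)/n$ have tangent gradients and tend to zero in $L^2(\mu)$, while $\nabla f_n \to \nabla\psi(0) \mathbf{1}_{\{0\}} \ne 0$ in $L^2(\mu;\R^6)$.
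So the form is not closable for this stratification.
\end{remark}

\appendix

\section{Subanalytic sets, stratifications, and extension} \label{app:strat}

For the definition of subanalytic sets see \citet[Section~3]{BM88}.
We use that subanalyticity is a local property, that it is preserved by finite intersections, and that the image of a closed real-analytic submanifold under a proper real-analytic map is subanalytic.
The stratification theorem below goes back to \citet{Hironaka73}; see also \citet{vdDM} and \citet[Chapter~I]{Shiota}.

\begin{theorem}[Whitney stratification] \label{thm:strat}
Let $X_1,\ldots,X_n$ be bounded subanalytic subsets of $\R^d$.
Their union can be partitioned into finitely many connected subanalytic real-analytic submanifolds, called strata, such that each $X_i$ is a union of strata and the following hold whenever $R \ne S$ are strata and $a \in R \cap \overline S$:
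\begin{itemize}
\item[\rm (F)] $R \subset \overline S \setminus S$ and $\dim R < \dim S$;
\item[\rm (a)] $\dist(\xi, T_x S) \to 0$ as $x \to a$ in $S$, for every $\xi \in T_a R$;
\item[\rm (b)] $\dist(x'-x, T_x S) = o(|x'-x|)$ as $x \to a$ in $S$ and $x' \to a$ in $R$.
\end{itemize}
\end{theorem}

The inclusion in~(F) is the frontier condition, and (a) and (b) are Whitney's conditions.
Our arguments use only (F) and~(a).

The next result is the $C^1$ extension theorem of \citet{Whitney}, in the case where the prescribed values are zero; see \citet[Section~6.5]{EG}.
By compactness, its hypothesis is equivalent to the usual uniform one.

\begin{theorem}[Whitney extension] \label{thm:extension}
Let $K \subset \R^d$ be compact and $v \colon K \to \R^d$ continuous.
Suppose that for each $a \in K$ one has $v(x) \cdot (x'-x) = o(|x'-x|)$ as $x,x' \to a$ in $K$.
Then there is $u \in C^1(\R^d)$ with $u = 0$ and $\nabla u = v$ on $K$.
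\end{theorem}

\section{Dirichlet forms} \label{app:dirichlet}

Only definitions are needed, and we follow \citet[Section~1.1]{FOT}.
Let $\mu$ be a fully supported Radon measure on a locally compact separable metric space $X$, and let $\Ecal$ be a nonnegative symmetric bilinear form on a dense subspace $\Fcal$ of $L^2(\mu)$.
Give $\Fcal$ the norm $(\Ecal(f,f) + \|f\|_{L^2(\mu)}^2)^{1/2}$.
The form is \emph{closed} if this norm is complete, and \emph{closable} if it has a closed extension, the smallest of which is its \emph{closure}.
A closed form is a \emph{Dirichlet form} if $f \mapsto (0 \vee f) \wedge 1$ maps $\Fcal$ into itself without increasing $\Ecal(f,f)$.
\emph{Regularity} asks that $\Fcal \cap C_c(X)$ be dense both in $\Fcal$ and, for the uniform norm, in $C_c(X)$.
\emph{Strong locality} asks that $\Ecal(f,g) = 0$ for compactly supported $f,g \in \Fcal$ with $f$ constant near $\supp g$.

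\end{document}
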